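\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}} \newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}} \newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}} \newcommand{\CO}{\mathcal{O}}
\newcommand{\ord}{\mathrm{ord}} \newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\im}{\mathrm{im}} \newcommand{\ov}{\overline}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the theorems of Kezuka and Li]
{A short proof of the theorems of Kezuka and Li on the elliptic curves
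$x^3+y^3=2p$ and $x^3+y^3=2p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd primes $p\equiv 2,5\bmod 9$, Kezuka and Li obtained the $3$-part of the
Birch--Swinnerton-Dyer conjecture for the curves of the title from a congruence for
central $L$-values. We first prove this congruence directly, using only division
values of the Weierstrass $\wp$-function. No other $L$-value and no root number is
needed, and the argument applies with $2$ replaced by any other prime
$q\equiv 2,5\bmod 9$. We then shorten their $2$-descent, which determines the
$2$-torsion of the Tate--Shafarevich group from the class group of
$\BQ(\sqrt[3]{p})$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

For a cube free integer $n>2$ prime to $3$, consider the elliptic curve
\[C_n\colon x^3+y^3=n.\]
Its rational torsion is trivial, and it admits complex multiplication by the ring of
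integers $\CO$ of $K=\BQ(\sqrt{-3})$. We denote by $L(C_n,s)$ and $\Sha(C_n)$ its
$L$-series and its Tate--Shafarevich group over $\BQ$. The period lattice of $dx/y$ on
\[A\colon y^2=4x^3-1\]
is $\Omega\CO$, where $\Omega=3.0599\ldots$, and the real N\'eron period of $C_n$ is
\[\Omega_n=\Omega/(\sqrt{3}\sqrt[3]{n}).\]
The quotient $L(C_n,1)/\Omega_n$ is a rational integer, by Stephens \cite{stephens}.
We will be concerned with those $n$ whose prime factors are
\begin{equation}\label{cong}
\text{congruent to $2$ or $5$ modulo $9$.}
\end{equation}
Note that the prime $2$ is one of these.

The main purpose of this paper is to give a short proof of the following theorem.

\begin{thm}\label{main1}
Let $p$ and $q$ be distinct primes satisfying \eqref{cong}, and let $n=p^iq^j$ with
$i,j\in\{1,2\}$. Assume that $n\equiv\pm1\bmod 9$. Then
\begin{equation}\label{maincong}
\frac{L(C_n,1)}{3\Omega_n}\equiv 1\mod 3.
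\end{equation}
In particular $L(C_n,1)\neq0$. Furthermore, $C_n$ satisfies the $3$-part of the
Birch--Swinnerton-Dyer conjecture.
\end{thm}

When $q=2$, the admissible $n$ are $2p$ and $4p^2$ for $p\equiv5\bmod 9$, and $4p$ and
$2p^2$ for $p\equiv 2\bmod 9$. This case is exactly the first main theorem of Kezuka
and Li \cite[Theorem 1.1]{KL}. As they observed, the work of Cai, Shu and Tian
\cite{CST} carries it over to the curves on which Satg\'e \cite{satge} constructed
points of infinite order.

\begin{cor}[{\cite[Corollary 1.2]{KL}}]\label{main1+}
For an odd prime $p$ satisfying \eqref{cong}, put $E=C_{2p}$ if $p\equiv 2\bmod 9$ and
$E=C_{2p^2}$ if $p\equiv5\bmod 9$. Then $E$ has algebraic and analytic rank $1$, the
group $\Sha(E)$ is finite, and $E$ satisfies the $3$-part of the
Birch--Swinnerton-Dyer conjecture.
\end{cor}

We also prove their second main theorem, in the following form.

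\begin{thm}[{\cite[Theorem 1.3 and Section 4]{KL}}]\label{main2}
Let $p$ and $E$ be as in Corollary \ref{main1+}, and let $k$ be the $2$-rank of the
ideal class group of $\BQ(\sqrt[3]{p})$. Then
\[\dim_{\BF_2}\Sha(E)[2]=2\lfloor k/2\rfloor.\]
Thus the rank one curve $E$ has $\Sha(E)[2]\neq0$ exactly when $k\geq2$.
\end{thm}

We know of two earlier routes to \eqref{maincong}. The proof in \cite{KL} starts from
Zhang's non-vanishing theorem \cite{zhang} for $C_p$ and $C_{p^2}$, and sharpens it to
a congruence. Zhao's averaging method \cite{zhao} is then applied to the nine curves
$C_d$ with $d\mid 4p^2$, and again to two subfamilies. This uses traces in ray class
fields, the known $L$-values for $d=1,2,4$, and the vanishing of two more $L$-values on
account of their root numbers. Kezuka \cite{kezuka} later used the averaging method to
bound the $3$-adic valuation from below for general $n$. The second route has become
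available since \cite{KL}: one may combine a $3$-descent with the rank zero converse
theorem of Burungale and Tian \cite{BT}, the Birch--Swinnerton-Dyer formula of
Burungale and Flach \cite{BF}, and the fact that a finite $\Sha(C_n)$ has square order.
This covers odd $q$ too, but rests on main conjectures of Iwasawa theory. The full
formula for all elliptic curves over $\BQ$ of Selmer corank at most one is announced
in the recent preprint \cite{OAI}. None of the results in this paragraph is used
below, and it is the proof of \eqref{maincong}, rather than the statement, that we
offer as new.

\medskip

We now describe the argument and the plan of the paper. In Section \ref{section2} we
write $L(C_n,1)$ as a multiple of a sum $\sum\chi h$ over the points of order $pq$ on
$A$, where $\chi$ is a cubic character and
\[t=\sqrt[3]{4}\,x,\qquad h=\frac{3}{4-t^3}.\]
This is Stephens' formula \cite{stephens}. At the points in question, $t$ and $h$ are
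both congruent to $1$ modulo $\sqrt3$. The idea of reading such congruences off a
model with good reduction, and of grouping the terms into orbits under the roots of
unity, is due to Razar \cite{razar} and Zhang \cite{zhang}. On its own it falls short
of \eqref{maincong} by a factor of $3$. The new step, taken in Section \ref{section3},
is to factor $\chi^{-1}=\xi_1\xi_2$ into characters of prime modulus and to notice
that, at each point,
\[(\chi+\xi_1t+\xi_2t^2)(h-1)\equiv0\mod 3\sqrt3.\]
The first factor takes the place of the orthogonality relation in Zhao's method. When
we sum over the points, each term containing $\xi_1$ or $\xi_2$ gains the missing
factor $3$ from a classical distribution relation, and \eqref{maincong} can be read
off. Section \ref{section3} ends with a $3$-descent in the manner of Selmer
\cite{selmer}; its conclusion is also contained in \cite{satge2}. In Section
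\ref{section4} we prove Theorem \ref{main2}. The method there is that of
Brumer--Kramer \cite{BK}, C.~Li \cite{cl} and \cite{KL}. The saving is that a single
index computation at $2$ bounds the Selmer group from both sides, so that unramified
quadratic extensions and the $2$-parity theorem can be dispensed with. For the rank
one statements we rely on \cite{CST}, as do Kezuka and Li.

\medskip

\textbf{Notation and conventions}

We put $\omega=e^{2\pi\sqrt{-1}/3}$ and $\mu_3=\langle\omega\rangle$. Roots of positive
numbers are taken positive. We view $\ov{\BQ}$ inside $\BC$ and fix an embedding of it
into $\ov{\BQ}_3$; congruences modulo powers of $\sqrt3$ are understood in the ring of
integers $\ov{\BZ}_3$. For example, $\omega\equiv1\bmod\sqrt3$. The Weierstrass
functions $\wp$ and $\zeta$ are those of the lattice $\Omega\CO$. They satisfy
(see \cite{stephens})
\[\wp(\omega z)=\omega\wp(z),\qquad \wp(\Omega/3)=1,\qquad \wp'(\Omega/3)=-\sqrt3.\]

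In Sections \ref{section2} and \ref{section3}, $n=p^iq^j$ is as in Theorem
\ref{main1}, and we set
\[m=pq,\qquad p+1=3a,\qquad q+1=3b.\]
Then $m\equiv1\bmod 3$, and $3\nmid ab$ by \eqref{cong}. As
$n\equiv(-1)^{i+j}(1-3(ia+jb))\bmod 9$, the hypothesis on $n$ says that
\begin{equation}\label{ab}
ia+jb\equiv0\mod 3.
\end{equation}
The primes $p$ and $q$ are inert in $K$. For $r\in\{p,q\}$, a cubic character of
$(\CO/r\CO)^\times$ is trivial on rational integers prime to $r$, because
$3\nmid r-1$. We write
$\chi=\left(\frac{\cdot}{p}\right)_3^i\left(\frac{\cdot}{q}\right)_3^j$ for the cubic
residue symbol modulo $n$. By the definition of the symbol and \eqref{ab},
\begin{equation}\label{omega}
\left(\frac{\omega}{p}\right)_3=\omega^{(p^2-1)/3}=\omega^a,\qquad
\left(\frac{\omega}{q}\right)_3=\omega^b,\qquad \chi(\omega)=1.
\end{equation}

\section{Character sums of division values on $y^2=4x^3-1$}\label{section2}

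We regard $t$ and $h$ as elliptic functions with period lattice $\CO$:
\[t(z)=\sqrt[3]{4}\,\wp(\Omega z),\qquad h(z)=\frac{3}{4-t(z)^3}.\]
Thus $t(\omega z)=\omega t(z)$ and $h(\omega z)=h(z)$. For $N\in\{p,q,m\}$, a
character $\xi$ of $(\CO/N\CO)^\times$ and an $\CO$-periodic function $f$, we put
\[S_N(\xi,f)=\sum_{c\in(\CO/N\CO)^\times}\xi(c)f(c/N).\]
Note that $\mu_3$ acts freely on the index set. We begin with the special value
formula.

\begin{prop}\label{formula}
We have
\[\frac{L(C_n,1)}{3\Omega_n}=-\frac{2\sqrt[3]{n}}{9m}\,S_m(\chi,h).\]
\end{prop}

\begin{proof}
By Deuring's theorem (see \cite{stephens}),
\[L(C_n,s)=\sum_{\alpha}\left(\frac{n}{\alpha}\right)_3
\frac{\ov{\alpha}}{|\alpha|^{2s}},\]
the sum being over the $\alpha\in 1+3\CO$ prime to $m$. Write $\alpha=m+3c$ with
$c\in\CO$. Cubic reciprocity gives
$\left(\frac{n}{\alpha}\right)_3=\chi(\alpha)=\chi(c)$. Recall that, for
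$z\notin\Omega\CO$, the series $\sum_{w\in\Omega\CO}\ov{(z+w)}\,|z+w|^{-2s}$ continues
analytically in $s$, and that its value $\CE_1^*(z)$ at $s=1$ differs from $\zeta(z)$
by an $\BR$-linear function of $z$ \cite[Proposition 1.5]{GS}. Sorting the $c$ modulo
$m$, we get
\[L(C_n,1)=\frac{\Omega}{3m}\sum_{c\in(\CO/m\CO)^\times}\chi(c)\,
\CE_1^*\left(\frac{\Omega}{3}+\frac{c\Omega}{m}\right).\]
The addition formula for $\zeta$ gives
\[\CE_1^*\left(\tfrac{\Omega}{3}+z\right)+\CE_1^*\left(\tfrac{\Omega}{3}-z\right)
-2\CE_1^*\left(\tfrac{\Omega}{3}\right)
=\frac{\wp'(\Omega/3)}{\wp(\Omega/3)-\wp(z)}=\frac{\sqrt3}{\wp(z)-1}.\]
Since $\chi$ is even and non-trivial, averaging over $c\mapsto\pm c$ yields
\[L(C_n,1)=\frac{\Omega}{2\sqrt3\,m}\sum_{c\in(\CO/m\CO)^\times}
\frac{\chi(c)}{\wp(c\Omega/m)-1}.\]
Finally we average over $\mu_3$. As $\chi(\omega)=1$, this replaces $1/(\wp-1)$ by
$1/(\wp^3-1)=-4h/3$, and the proposition follows.
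\end{proof}

\begin{lem}\label{val}
If $z\in m^{-1}\CO$ and $z\notin\CO$, then $t(z)\equiv h(z)\equiv1\bmod\sqrt3$.
\end{lem}

\begin{proof}
The equation of $A$ reads $y^2=t^3-1$. Substituting $t=1+\sqrt3X$ and $y=3^{3/4}Y$
turns it into
\[Y^2=X^3+\sqrt3X^2+X.\]
On a Weierstrass equation with $3$-adically integral coefficients, a non-zero torsion
point of order prime to $3$ has integral coordinates \cite[Theorem VII.3.4]{sil}. It
remains to note that $h=(1-\sqrt3Y^2)^{-1}$.
\end{proof}

We can now evaluate the sums in which the character involves only one of the two
primes.

\begin{prop}\label{imprim}
Let $r\in\{p,q\}$ and $k\in\{1,2\}$, and let $\xi$ be a cubic character of
$(\CO/r\CO)^\times$ with $\xi(\omega)=\omega^{-k}$. Then
\[S_m(\xi,t^kh)\equiv-9ab\quad\text{and}\quad
S_m(\xi,t^k)\equiv-2k\cdot 9ab\mod 9\sqrt3.\]
\end{prop}

\begin{proof}
Put $\ell=m/r$, and let $(f,e)$ be either $(t^kh,1)$ or $(t^k,2k)$. Every pole $z_0$ of
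$f$ lies in $\frac13\CO$, and the principal part there is a constant multiple of
$(z-z_0)^{-e}$. For $t^k$ this holds because $\wp(z)=z^{-2}+O(z^4)$. For $t^kh$ it
holds because this function is regular at $0$, and $4-t^3$ has just the six simple
zeros $\pm\frac13\mu_3$ modulo $\CO$. We claim the distribution relation
\begin{equation}\label{dist}
\sum_{v\in\CO/\ell\CO}f\left(z+\frac{v}{\ell}\right)
=(-\ell)^ef(-\ell z)+\text{constant}.
\end{equation}
Indeed, both sides are periodic under $\ell^{-1}\CO$, and modulo this lattice their
poles lie in $\frac13\CO$. At a point $z_0\in\frac13\CO$ both have the same principal
part as $f$: on the left only the term $v=0$ can be singular, and on the right
$f(-\ell z)=f(z_0-\ell(z-z_0))$, since $3\mid\ell+1$. So \eqref{dist} follows from
Liouville's theorem.

Each $c\in(\CO/m\CO)^\times$ is uniquely $u\ell+vr$ with $u\in(\CO/r\CO)^\times$ and
$0\neq v\in\CO/\ell\CO$. Then $c/m=u/r+v/\ell$ and $\xi(c)=\xi(u)=\xi(-\ell u)$. We sum
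over $v$ by means of \eqref{dist}, and then over $u$. The constant drops out because
$\xi\ne1$, leaving
\[S_m(\xi,f)=\left((-\ell)^e-1\right)S_r(\xi,f).\]
The $r^2-1$ terms of $S_r(\xi,f)$ are congruent to $1$ modulo $\sqrt3$ by Lemma
\ref{val}. They are constant on $\mu_3$-orbits, since $f(\omega z)=\omega^kf(z)$. Hence
\[S_r(\xi,f)\equiv r^2-1\equiv r+1\mod 3\sqrt3.\]
Also $(-\ell)^e-1\equiv-e(\ell+1)\bmod 9$ by the binomial theorem. Both factors are
divisible by $3$, so their product is congruent to $-e(\ell+1)(r+1)=-e\cdot 9ab$ modulo
$9\sqrt3$.
\end{proof}

\section{The $3$-part of the Birch--Swinnerton-Dyer conjecture for
$C_{p^iq^j}$}\label{section3}

We first prove the congruence, and then carry out the descent.

\begin{proof}[Proof of \eqref{maincong}]
By \eqref{omega}, the characters $\left(\frac{\cdot}{p}\right)_3^{-i}$ and
$\left(\frac{\cdot}{q}\right)_3^{-j}$ take non-trivial and mutually inverse values at
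$\omega$. We may therefore name them $\xi_1$ and $\xi_2$ in such an order that
\[\xi_k(\omega)=\omega^{-k}\quad(k=1,2),\qquad \chi\xi_1\xi_2=1.\]
For $c\in(\CO/m\CO)^\times$, consider the three numbers
\[u_0=\chi(c),\qquad u_1=\xi_1(c)\,t(c/m),\qquad u_2=\xi_2(c)\,t(c/m)^2.\]
By Lemma \ref{val}, each is congruent to $1$ modulo $\sqrt3$, and their product
$t(c/m)^3$ is congruent to $1$ modulo $3$. Expanding $\prod_k(1+(u_k-1))$ modulo $3$
shows that $u_0+u_1+u_2\equiv0\bmod 3$. Using Lemma \ref{val} once more, we get
\begin{equation}\label{key}
(u_0+u_1+u_2)\left(h(c/m)-1\right)\equiv0\mod 3\sqrt3.
\end{equation}
The left hand side is unchanged by $c\mapsto\omega c$, so its sum over all $c$ is
divisible by $9\sqrt3$. Since $\sum_c\chi(c)=0$, Proposition \ref{imprim} now gives
\[\begin{aligned}
S_m(\chi,h)&\equiv\sum_{k=1}^{2}\left(S_m(\xi_k,t^k)-S_m(\xi_k,t^kh)\right)\\
&\equiv(-2+1-4+1)\cdot9ab\equiv-9ab\mod 9\sqrt3.
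\end{aligned}\]
In the residue field of $\ov{\BZ}_3$ we have $-2=m=1$ and $\sqrt[3]{n}=n$. Thus, by
Proposition \ref{formula}, the rational number $L(C_n,1)/(3\Omega_n)$ is congruent to
$-nab$ modulo $3$. Lastly, $n\equiv(-1)^{i+j}\equiv ij\bmod 3$ for $i,j\in\{1,2\}$, and
so \eqref{ab} gives
\[-nab\equiv-(ia)(jb)\equiv(ia)^2\equiv1\mod 3.\qedhere\]
\end{proof}

\begin{prop}\label{descent}
We have $\Sha(C_n)[3]=0$.
\end{prop}

\begin{proof}
As $[K:\BQ]$ is prime to $3$, it is enough to show that
$\Sha(C_n/K)[\sqrt{-3}]=0$. On the model $X^3+Y^3=nZ^3$, the kernel of $\sqrt{-3}$
consists of the three points with $Z=0$, and the translations by these points are the
maps $(X:Y:Z)\mapsto(\eta X:\eta^{-1}Y:Z)$ with $\eta\in\mu_3$. By Kummer theory, we
obtain a homomorphism from $K^\times/(K^\times)^3$ onto $H^1(K,C_n)[\sqrt{-3}]$ which
sends $d$ to the class of
\[D_d\colon dX^3+d^{-1}Y^3=nZ^3.\]
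It kills $n$, since $D_n$ has the point $(1:0:1)$. Suppose that $D_d$ has points
everywhere locally. We will show that $d$ is a power of $n$ modulo cubes.

At a prime of $K$ not dividing $n$, the valuation of $d$ is a multiple of $3$, for
otherwise the three coefficients would have distinct valuations modulo $3$. Now $\CO$
is a principal ideal domain. After multiplying $d$ by a cube and a power of $n$, we may
thus assume that $d=\omega^uq^v$ with $u,v\in\{0,1,2\}$.

Take a primitive integral solution over the completion of $K$ at $p$. If $p$ divided
one of $X,Y$, it would divide both, and then $Z$ as well since $p^3\nmid n$. Hence
$d^2\equiv(-Y/X)^3\bmod p$, so that $1=\left(\frac{d}{p}\right)_3=\omega^{au}$ and
$u=0$.

The cubic $D_d$ is now defined over $\BQ$. It has a point over $\BQ_3(\omega)$, and
therefore one over $\BQ_3$, by joining this point to its conjugate if necessary. If
$v\neq0$, the coefficients are $1,2,4$ modulo $9$, up to sign and order. Cubes are
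$0$ or $\pm1$ modulo $9$, so any solution in $\BZ_3$ has $X,Y,Z$ all divisible by $3$.
This contradiction shows that $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{main1+}]
By \eqref{maincong} we have $L(C_n,1)\neq0$. Hence $C_n(\BQ)$ is finite \cite{CW}, and
so trivial, and $\Sha(C_n)$ is finite \cite{rubin}. The $3$-part of the conjecture is
then the equality
\[\ord_3\left(\frac{L(C_n,1)}{\Omega_n}\right)
=\ord_3\left(c_3c_pc_q\cdot\#\Sha(C_n)\right),\]
where the $c_\ell$ are the Tamagawa numbers. By \cite[Table 1]{ZK}, $c_3=3$ when
$n\equiv\pm1\bmod 9$, and $c_\ell=1$ when $\ell\equiv2\bmod 3$. Both sides are
therefore equal to $1$, by \eqref{maincong} and Proposition \ref{descent}. This proves
the theorem.

For the corollary, let $E'$ be the one of $C_{2p}$, $C_{2p^2}$ which is not $E$.
According to \cite[Theorem 1.2]{CST}, $E$ has algebraic and analytic rank $1$, the
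groups $\Sha(E)$ and $\Sha(E')$ are finite, and the $3$-part of
$\#\Sha(E)\cdot\#\Sha(E')$ is the one predicted by the conjecture. Theorem \ref{main1}
with $q=2$ confirms the prediction for $E'$, and that for $E$ follows on dividing.
\end{proof}

\section{The $2$-Selmer group of $C_{2p^j}$ and the class group of
$\BQ(\sqrt[3]{p})$}\label{section4}

In this section $p$, $k$ and $E=C_{2p^j}$ are as in Theorem \ref{main2}. We use the
model $y^2=x^3-27p^{2j}$ of $E$. The real root $\beta$ of the right hand side
generates $F=\BQ(\sqrt[3]{p})$. For each place $\ell$ of $\BQ$ put
$F_\ell=F\otimes\BQ_\ell$, and let
\[H\subset F^\times/(F^\times)^2,\qquad H_\ell\subset F_\ell^\times/(F_\ell^\times)^2\]
be the subgroups of classes whose norm is a square. For finite $\ell$, let $U_\ell$ be
the group of classes in $H_\ell$ having even valuation in every factor of $F_\ell$.

We recall the standard description of the $2$-descent (see \cite{BK}, or
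\cite{cassels}). There are injections
\[\delta_\ell\colon E(\BQ_\ell)/2E(\BQ_\ell)\longrightarrow H_\ell,\]
given by $P\mapsto x(P)-\beta$ in each factor of $F_\ell$ where this is non-zero, and
$\Sel_2(E)$ consists of the classes in $H$ which lie in $\im(\delta_\ell)$ for all
$\ell$. At an odd prime of good reduction, $\im(\delta_\ell)=U_\ell$.

\begin{lem}\label{local}
The group $H_\ell$ is trivial for $\ell\in\{3,p,\infty\}$, and $\im(\delta_2)$ is a
subgroup of index $2$ in $U_2$.
\end{lem}

\begin{proof}
The norm $F_\ell^\times/(F_\ell^\times)^2\to\BQ_\ell^\times/(\BQ_\ell^\times)^2$ is
surjective, because $[F:\BQ]$ is odd. For $\ell=\infty$ both groups have order $2$. For
$\ell\in\{3,p\}$, the prime $p$ is not a cube in $\BQ_\ell$, so $F_\ell$ is a field and
both groups have order $4$. This proves the first assertion.

Every element of $\BZ_2^\times$ is a cube. Hence $F_2=\BQ_2\times K_2$, where
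$K_2=\BQ_2(\omega)$ is unramified over $\BQ_2$, and $\beta=(\gamma,\gamma\omega)$ with
$\gamma\in\BZ_2^\times$. The map $\alpha\mapsto(N_{K_2/\BQ_2}\alpha,\alpha)$ identifies
$K_2^\times/(K_2^\times)^2$, which has order $16$, with $H_2$. It identifies the $8$
classes of even valuation with $U_2$. For $(x,y)\in E(\BQ_2)$, the valuation of
$x-\gamma\omega$ is $\min(\ord_2(x),0)$, since $1,\omega$ is an integral basis of
$K_2$. This is even, because $3\,\ord_2(x)=2\,\ord_2(y)$ when $\ord_2(x)<0$. Thus
$\im(\delta_2)\subset U_2$. Finally, $E(\BQ_2)$ contains $\BZ_2$ with finite index, so
$\#\im(\delta_2)=2\cdot\#E(\BQ_2)[2]=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The classes in $F^\times/(F^\times)^2$ with even valuation at every prime form an
extension of $Cl(F)[2]$ by the group of units modulo squares. By Dirichlet's unit
theorem this space has dimension $k+2$ over $\BF_2$. The norm of such a class is $\pm1$
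modulo squares, and $-1$ has norm $-1$. So the subspace $V$ of those lying in $H$ has
dimension $k+1$. By Lemma \ref{local},
\[\Sel_2(E)=\ker\left(V\longrightarrow U_2/\im(\delta_2)\simeq\BZ/2\BZ\right),\]
and this has dimension $k$ or $k+1$. By Corollary \ref{main1+} we have
$E(\BQ)\simeq\BZ$, so $\Sha(E)[2]$ has dimension $k-1$ or $k$. Since $\Sha(E)$ is
finite, it carries a non-degenerate alternating pairing \cite{cassels62}. The dimension
of $\Sha(E)[2]$ is therefore even, and so equals $2\lfloor k/2\rfloor$.
\end{proof}

\end{document}
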